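# An optimal $H_0$–growth inequality for viable $f(R)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fits of individual $f(R)$ models find little change in the Hubble constant and a higher clustering amplitude than in $\Lambda$CDM. We prove inequalities that govern these shifts without choosing a form for $f$ and without expanding about $\Lambda$CDM. We consider stable models with monotonic curvature, a non-negative scalaron potential and Planck-mass running $|\alpha_M|\le0.3$, and we use the standard quasi-static growth equation. At fixed CMB calibration, the present growth amplitude $\delta_0$ and Hubble constant $H_0$ are related to their $\Lambda$CDM values (barred) by
$$\delta_0/\bar\delta_0\ \ge\ \max\{f_R(R_0)^{-1/12},\,(H_0/\bar H_0)^{1/3}\},$$
up to an explicit correction that is about $0.3\%$ at $k=0.1\,h\,{\rm Mpc}^{-1}$. The exponent $1/3$ is optimal. With the standard scaling of $\sigma_8$, no such model lowers $S_8$ by more than a few parts per thousand, and $H_0=73\ {\rm km\,s^{-1}Mpc^{-1}}$ requires $\sigma_8\gtrsim0.86$.

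## I. Introduction

The $\Lambda$CDM model describes most cosmological observations, but two discrepancies have drawn sustained attention. The distance ladder gives $H_0=73.04\pm1.04\ {\rm km\,s^{-1}Mpc^{-1}}$ [1], above the value inferred from the cosmic microwave background (CMB). Several lensing analyses give a low $S_8=\sigma_8\sqrt{\Omega_m/0.3}$, for example $0.776\pm0.017$ [2]. Both have motivated modifications of general relativity, among which $f(R)$ gravity is the simplest.

Verma, Dixit, Pradhan and Barak [3] recently studied exponential $f(R)$ gravity [4] with CMB, DESI-DR2 and supernova data. They reported a slightly lower $H_0$ and a higher $S_8$ than in $\Lambda$CDM. Wang [5] found numerically that the Hu–Sawicki model relieves neither tension, and other fits appear in Refs. [6,7]. Each of these results concerns a chosen function $f$.

Model-independent results are more limited. Local screening keeps the background close to $\Lambda$CDM [8]. The inequality $G_{\rm eff}\ge G$ implies enhanced growth, but only relative to a model with the same expansion history. It does not settle the comparison with $\Lambda$CDM, because $f_R<1$ also increases the Hubble friction.

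Alestas and Perivolaropoulos [9] found that late deformations of $H(z)$ which raise $H_0$ worsen the growth tension. Heisenberg, Villarrubia-Rojo and Zosso [10] derived necessary conditions for solving both tensions, at first order about $\Lambda$CDM. Their conditions leave open models that both cross the phantom divide and change $G_{\rm eff}$, as $f(R)$ models typically do.

In this paper we treat the background and the growth together, nonlinearly, and obtain an optimal relation between them. To our knowledge no such relation has been given before.

Section II sets out the theory and Sec. III the data and method. Section IV states and discusses the results, and Sec. V concludes. The proofs are in the appendices.

## II. Cosmology in $f(R)$ gravity

We set $8\pi G=1$ and $a_0=1$, and write $F=f_R$ and $V=(FR-f)/2$. We describe the universe after recombination by a flat metric and dust of density $\rho=C/a^3$. The field equations are
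$$3FH^2+3H\dot F=\rho+V,\qquad 2F\dot H=-\rho-\ddot F+H\dot F,\qquad R=6\dot H+12H^2. \tag{1}$$
Linear perturbations well inside the horizon obey the quasi-static equation [11]
$$\ddot\delta+2H\dot\delta=\frac{\nu\rho}{2F}\,\delta,\qquad \nu=1+\frac{Q}{1+3Q},\qquad Q=\frac{k^2f_{RR}}{a^2F}. \tag{2}$$
We take Eq. (2) as the definition of the growth. Let $\eta$ be conformal time, and let $\alpha=-\alpha_M=-d\ln F/d\ln a$.

### A. Viability conditions

We call an expanding solution *admissible* if the following hold up to the present time.

1. The function $f$ is $C^2$, with $F>0$, $f_{RR}\ge0$ and $F\to1$ as $R\to\infty$.
2. The curvature $R$ is locally Lipschitz and non-increasing in time.
3. The potential and the running satisfy $V\ge0$ and $\alpha\le0.3$.
4. There is a standard matter era. As $\eta\to0$, we have $aH\eta\to2$, $\rho/3H^2\to1$, $\dot H/H^2\to-3/2$ and $\alpha\to0$, together with $\delta/a\to1$ and $d\ln\delta/d\ln a\to1$.

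Conditions 1, 2 and 4 give $F\le1$ and $\alpha\ge0$. Condition 2 excludes scalaron oscillations large enough to reverse the decline of $R$. The condition $V\ge0$ is automatic for $R\ge0$ if $f$ is convex there and $f(0)=0$. We do not assume that $1-F$ is small or that the scalaron is heavy.

### B. The exponential model

For $f=R-2\Lambda(1-e^{-R/b\Lambda})$ one finds
$$F=1-\frac2b\,e^{-R/b\Lambda},\qquad V=\Lambda\Big[1-\Big(1+\frac{R}{b\Lambda}\Big)e^{-R/b\Lambda}\Big]. \tag{3}$$
If $b>0$, then $f_{RR}>0$ and $V\ge0$. Our results therefore cover every solution of this model that has a matter era, $F>0$, monotonic curvature and $\alpha\le0.3$. If $b<0$, then $F$ diverges at high curvature.

The negative values of $b$ reported in Ref. [3] thus cannot describe a viable exponential model. The series for $H^2(z)$ displayed there also belongs to a different model. For $f=R-2\Lambda+\chi(R)$, Eq. (1) gives, to first order in $\chi$,
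$$3H^2-\rho-\Lambda=-\tfrac12\chi+(\Lambda-\tfrac12\rho)\chi_R+3\rho(\rho+\Lambda)\chi_{RR},\qquad R=\rho+4\Lambda.$$
The Hu–Sawicki term $\chi=2b\Lambda^2/R$ yields $6b\Lambda^2(2\rho^2+\rho\Lambda-4\Lambda^2)/(\rho+4\Lambda)^3$. This is the term linear in $b$ in Ref. [3], and it is the Hu–Sawicki result of Ref. [12]. The exponential correction instead vanishes faster than any power of $b$ as $b\to0^+$.

## III. Data and method

### A. CMB calibration

The CMB fixes the physical matter density, the primordial spectrum and the distance to last scattering [13]. In the dust description we therefore compare each $f(R)$ solution with the flat $\Lambda$CDM model that has the same $C$, the same initial amplitude and the same conformal age $\eta_0$. Bars denote this reference model. We assume
$$3\le\bar H_0\eta_0\le3.4, \tag{4}$$
which corresponds to $0.28\lesssim\bar\Omega_m\lesssim0.38$.

We perform no new fit. For illustration we use the $\Lambda$CDM values obtained in Ref. [3] from DESI-DR2+BBN+CMB: $\bar H_0=68.43\ {\rm km\,s^{-1}Mpc^{-1}}$, $\bar\Omega_m=0.3008$, $\bar\sigma_8=0.8066$ and $\bar S_8=0.8076$.

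### B. Range of scales

Fix a redshift $z_i$ before the modification becomes important. We consider wavenumbers for which
$$a^2\Big|\frac{dR}{d\ln a}\Big|\le0.075\,k^2\quad(z\le z_i),\qquad \epsilon\equiv\max\Big\{\frac{a^2\rho}{k^2},\ \alpha,\ \ln\frac1F\Big\}_{z=z_i}\le0.01. \tag{5}$$
On a $\Lambda$CDM background the first condition holds whenever $k\ge11\,aH$.

### C. Method

At each instant we compare the solution with the $\Lambda$CDM model that has the same $C$, $\eta$ and $a$. Today this is the reference model. In suitable variables the differences obey polynomial equations, to which we apply comparison arguments.

## IV. Results and discussion

All three theorems concern admissible solutions satisfying Eq. (4). The last two also assume Eq. (5).

**Theorem 1 (Hubble constant).**
$$F_0^{\,3}\ \le\ \Big(1-\frac{\alpha_0}{2}\Big)\frac{H_0}{\bar H_0}\ \le\ F_0. \tag{6}$$

The Hubble constant can therefore rise only if the Planck mass is still running today. It falls whenever $\alpha_0<2(1-F_0)$. The upper bound is an Einstein-frame counterpart of the known tendency of quintessence to lower $H_0$ [14].

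**Theorem 2 (growth is not suppressed).**
$$\frac{\delta_0(k)}{\bar\delta_0}\ \ge\ F_0^{-1/12}\,e^{-2\epsilon}. \tag{7}$$

**Theorem 3 (optimal trade-off).**
$$\frac{\delta_0(k)}{\bar\delta_0}\ \ge\ \Big(\frac{H_0}{\bar H_0}\Big)^{1/3}e^{-\Delta},\qquad \Delta=0.26\sqrt\epsilon+2\epsilon. \tag{8}$$
*The statement is false if $1/3$ is replaced by any larger number.*

The exponent has a simple origin. To raise $H$, the curvature must fall more slowly than in $\Lambda$CDM while $F$ decreases. Since $f_{RR}=dF/dR$, this makes the scalaron light and switches on its fifth force, of relative strength $1/3$.

The bound is approached when the curvature is nearly frozen for a short time before the present. Frozen curvature is the mechanism of vacuum metamorphosis [15] and über-gravity [16], both proposed as solutions of the $H_0$ tension. Theorem 3 shows that, for small shifts, no admissible model raises $H_0$ at a lower cost in growth.

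### Consequences for $\sigma_8$ and $S_8$

The theorems bound the linear spectrum at fixed $k$ in ${\rm Mpc}^{-1}$. To estimate $\sigma_8$ we use the fit in Eq. (33) of Ref. [13]. At fixed physical densities it gives $\sigma_8\propto\delta_0H_0^{\,0.693+(n_s-1)/2}$, and the exponent is $0.678$ for $n_s=0.97$. Since $\sqrt{\Omega_m}\propto1/H_0$,
$$\frac{S_8}{\bar S_8}\ \gtrsim\ e^{-\Delta}\times\begin{cases}(H_0/\bar H_0)^{-0.32}, & H_0\le\bar H_0,\\[2pt] (H_0/\bar H_0)^{0.01}, & H_0\ge\bar H_0.\end{cases} \tag{9}$$

Table I uses $\Delta=0.003$. This is the value for $k=0.1\,h\,{\rm Mpc}^{-1}$ and $z_i=10$, when $a^2\rho/k^2$ dominates $\epsilon$. The last two columns are estimates, because they rely on the fit and on one representative scale. An error of $0.03$ in the fitted exponent would change them by at most $0.2\%$.

**Table I.** Lower limits for admissible models, with $H_0$ in ${\rm km\,s^{-1}Mpc^{-1}}$.

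| $H_0$ | $\alpha_0$ | $\delta_0/\bar\delta_0$ | $\sigma_8$ | $S_8$ |
|---|---|---|---|---|
| 67.00 | 0 | 0.997 | 0.792 | 0.810 |
| 68.43 | 0 | 0.997 | 0.804 | 0.805 |
| 70.00 | 0.044 | 1.004 | 0.822 | 0.805 |
| 73.04 | 0.126 | 1.018 | 0.858 | 0.805 |

Whatever the value of $H_0$, the amplitude $S_8$ stays essentially at or above its $\Lambda$CDM value. The upward trend found in Ref. [3] is thus a feature of the whole class. It moves the prediction away from low lensing measurements such as Ref. [2], so it does not ease that tension.

Theorem 1 also gives an estimate for the exponential model. Take $b=+0.23$, the magnitude reported in Ref. [3], and evaluate Eq. (3) on the $\Lambda$CDM curvature $R_0\simeq4.43\Lambda$. Then $1-F_0\simeq4\times10^{-8}$ and $\alpha_0\simeq2\times10^{-7}$, so $|H_0/\bar H_0-1|\lesssim10^{-7}$. This is far below the reported shift of about $0.5\%$.

## V. Conclusion

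We have bounded the shifts of $H_0$ and of the linear growth amplitude for all admissible $f(R)$ cosmologies. At fixed CMB calibration, and up to the stated corrections, the growth is never below that of $\Lambda$CDM. It must also increase at least as the cube root of any increase in $H_0$, and this exponent is optimal. Such models cannot appreciably lower $S_8$, with or without raising $H_0$.

The results concern quasi-static linear growth in a flat dust universe. They do not cover oscillating curvature, $V<0$, $|\alpha_M|>0.3$, or changes to the neutrino masses or to the physics before recombination. An $f(R)$ explanation of both tensions would have to go outside these assumptions.

**Data availability.** No data were generated. All observational inputs are published values.

## Appendix A: Evolution equations

### A.1 Variables

Let $x=\ln\eta$, with a prime for $d/dx$. Define
$$\tau=aH\eta,\quad u=\frac{\alpha\tau}{2},\quad w=\tau-u,\quad L=-\ln F,\quad n=\frac{\delta'}{\delta},$$
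$$m=\frac{C\eta^2}{2a},\quad \tilde m=\frac{m}{\sqrt F},\quad M=\frac mF,\quad \psi=\frac m\tau+\frac{\tau\dot H}{H^2},\quad y=-\frac1{3\rho}\frac{dR}{d\ln a}\ge0.$$
Using $d/dt=(a\eta)^{-1}d/dx$, these definitions and Eqs. (1) and (2) give
$$m'=m(2-\tau),\quad \tilde m'=\tilde m(2-w),\quad M'=M(2-w+u),\quad L'=2u, \tag{A1}$$
$$\tau'=\tau+\tau^2-m+\tau\psi,\qquad w'=w+w^2-3u^2-M, \tag{A2}$$
$$w^2=u^2+\tfrac23M+\frac{a^2\eta^2V}{3F}, \tag{A3}$$
$$n'=n-n^2-\tau n+\nu M. \tag{A4}$$
Differentiating the identity $a^2\eta^2R/6=2\tau^2-m+\tau\psi$ gives
$$\psi'=m(1-y)-\psi\,(3\tau-1-m/\tau+\psi). \tag{A5}$$
As $x\to-\infty$, we have $\tau,w,n\to2$, $m,M\to6$ and $u,\psi,L\to0$. Equation (A4) keeps $n$ positive.

Derivatives are understood almost everywhere. We repeatedly use the following **comparison rule**. If $X\to0$ as $x\to-\infty$ and $X'\ge0$ wherever $X<0$, then $X\ge0$. By Gronwall's inequality, it suffices that $X'\ge BX$ wherever $X<0$, with $B$ locally bounded and negative at early times.

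### A.2 The $\Lambda$CDM curve

By scale invariance, all flat $\Lambda$CDM models with $\Lambda>0$ follow a single curve
$$\tau=T(m),\qquad n=N(m),\qquad \ln\delta=2x+g(m),\qquad 0<m<6,$$
at fixed $C$. Along it define
$$\theta=T-2,\qquad p=\frac{6-m}{\theta},\qquad c=\frac{2-N}{\theta},\qquad s=c(5-c\theta)-p.$$
Equations (A1), (A2) and (A4), with $F=\nu=1$ and $\psi=0$, give
$$m\frac{dT}{dm}=-(\theta+5+p),\qquad m\frac{dN}{dm}=N-s,\qquad m\frac{dg}{dm}=c, \tag{A6}$$
$$\theta'=\theta(\theta+5+p),\quad p'=6-5p-p^2-2p\theta,\quad c'=2+p(1-c)-10c-c\theta(2-c).$$
The early-time series are $a\propto\eta^2(1+\lambda/7+\dots)$ and $\delta\propto\eta^2(1-3\lambda/77+\dots)$, with $\lambda=\Lambda/\rho$. They give $(\theta,p,c)\to(0,1,3/11)$, which we take as the values at $m=6$. Also $p>0$ throughout.

For $0\le\theta\le1.4$ we claim that
$$1-\frac\theta6\le p\le1,\qquad \frac29\le c\le\frac3{11}. \tag{A7}$$
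Each bound follows from the comparison rule.

- If $p>1$, then $p'<0$. If $3/11<c<1$, then $c'\le3-11c<0$.
- The expression for $(p+\theta/6)'$ decreases with $p$. At $p=1-\theta/6$ it equals $\theta/6+4\theta^2/9\ge0$.
- The expression for $(c+\theta/28)'$ decreases with $c$. At $c=3/11-\theta/28$ it is at least $\theta\,[17/28-(1-c)/6-c(2-c)]\ge0$. Hence $c\ge3/11-\theta/28>2/9$.

In the same range it follows that
$$m\ge6-\theta,\qquad s\le\frac4{11}+\frac\theta{10},\qquad N-s\ge1.1,\qquad 2\le-\frac{d\ln T}{d\ln m}\le3. \tag{A8}$$
For arguments larger than 6 we extend the functions by $T=N=2$, $\theta=0$ and $m\,dg/dm=c=1/4$.

## Appendix B: Proof of Theorem 1

**Lower bound.** Put $d=w-T(M)$. If $M\ge6$, then Eq. (A3) and $V\ge0$ give $d\ge0$. If $M<6$, Eqs. (A2) and (A6) give
$$d'=d(\theta-p+d)+u(\theta+5+p-3u), \tag{B1}$$
with $\theta$ and $p$ evaluated at $M$. The condition $\alpha\le0.3$ means $u\le3w/17$, so the last term is non-negative when $d<0$. The comparison rule gives $d\ge0$.

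In particular $w\ge2$. Hence $m$ and $\tilde m$ are non-increasing, and $m_0\le m\le\tilde m\le6$. Since also $M\ge m$, Eq. (4) ensures $\theta\le1.4$ at every argument we use.

**Upper bound.** Put $e=T(\tilde m)-w$, with $\theta$ and $p$ now evaluated at $\tilde m$. Then
$$e'=e(\theta-p-e)+3u^2+(M-\tilde m),$$
so $e\ge0$. We have shown that
$$2\le T(M)\le w\le T(\tilde m)\le T(m)\le3.4,\qquad \tau\le4,\qquad u\le\min\{0.6,\,2\alpha\}. \tag{B2}$$
The last inequality in Eq. (A8) gives $F^3\le w/T(m)\le F$. Today $w/T(m)=(1-\alpha_0/2)H_0/\bar H_0$, which proves Eq. (6). ∎

**A bound on $\psi$.** Subtracting the two equations (A2) gives
$$u'=\tau\psi+(M-m)+u(1+2w+4u).$$
Where $\psi>0$ we therefore have $u'\ge2\psi$, while Eq. (A5) gives $\psi'\le6$. So $6u-\psi^2$ is non-decreasing on every interval where $\psi>0$. With $\psi_+=\max(\psi,0)$, it follows that
$$\psi_+^2\le6u. \tag{B3}$$
This is a one-sided form of Glaeser's inequality for non-negative functions.

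## Appendix C: Proof of Theorem 2

### C.1 Reduction

Let $\kappa=y\,a^2\rho/k^2$. Since $\alpha F=3\rho yf_{RR}$, Eq. (2) gives
$$\nu-1=\frac{\alpha}{3(\alpha+\kappa)}\qquad\text{wherever }\alpha>0. \tag{C1}$$
For $z\le z_i$, Eq. (5) gives $\kappa\le0.025$. Then $\nu-1\ge\alpha/0.975$, and so
$$\nu-1\ge0.51\,u. \tag{C2}$$

For $z>z_i$, replace $\nu$ by $\max(\nu,1+0.51u)$. The resulting increase $D\ge0$ of $n$ satisfies $D'\le-D+0.51Mu$ before $z_i$ and $D'\le-D$ afterwards. Before $z_i$ we have $M\le6e^{\epsilon/2}$ and $\int u\,dx\le\epsilon/2$.

The replacement therefore raises $\ln\delta_0$ by $\int D\,dx\le1.55\,\epsilon$. We now assume Eq. (C2) at all times and subtract $1.55\,\epsilon$ at the end.

### C.2 An invariant region

Let $Z=n-N(M)+d/5$. In this subsection the $\Lambda$CDM functions are evaluated at $M$, and $A=n+N+\tau-1\ge3$.

For $M<6$, Eqs. (A4) and (A6) give
$$(n-N)'=-A(n-N)-sd-(2N-s)u+(\nu-1)M.$$
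Adding one fifth of Eq. (B1),
$$Z'=-AZ+\frac d5(A+\theta-p+d-5s)-u\Big[2N-s-\frac{\theta+5+p}{5}+\frac{3u}5\Big]+(\nu-1)M.$$
The second term is non-negative, because $A+\theta-p\ge2+\theta\ge5s$. By Eqs. (A7) and (B2), the square bracket equals
$$3+\tfrac45p-5c-\theta\big(2c-c^2+\tfrac15\big)+\tfrac35u\ \le\ 3.05-0.59\,\theta\ \le\ 0.51M.$$

For $M\ge6$, direct substitution gives
$$Z'=-\Big(A-\frac d5\Big)Z+\frac d5\Big(\frac{9d}5+u\Big)+\frac45(M-6)-u\Big(2+\frac{3u}5\Big)+(\nu-1)M.$$
Here $A-d/5\ge3$ and $2+3u/5\le0.51M$.

In both cases Eq. (C2) gives $Z'\ge0$ wherever $Z<0$. Hence $Z\ge0$.

### C.3 Integration

Equations (A1), (A6) and (A7) give
$$[\ln\delta-2x-g(M)]'=n-N(M)+c\,(d-u)\ \ge\ Z-\tfrac3{11}u.$$
The bracket vanishes initially, so it is at least $-3L/22$. Also $g(M)-g(m)\ge2L/9$. Therefore
$$J\equiv\ln\delta-2x-g(m)\ \ge\ \Big(\frac29-\frac3{22}\Big)L\ \ge\ \frac L{12}. \tag{C3}$$
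Today $J=\ln(\delta_0/\bar\delta_0)$. Subtracting $1.55\,\epsilon$ proves Eq. (7). ∎

We also need a bound on $E\equiv n-N(m)$. Let $\ell=\ln[\min(M,6)/\tilde m]$, so that $0\le\ell\le L/2$. Equations (A6), (A8) and (B2) give $d\le7.4\,\ell$ and $N(M)-N(m)\ge1.1(L/2+\ell)$. Hence
$$E=Z+N(M)-N(m)-d/5\ \ge\ 0.36\,L. \tag{C4}$$

## Appendix D: Proof of Theorem 3

### D.1 The comparison function

From now on the $\Lambda$CDM functions are evaluated at $m$. Put
$$\xi=\tau-T,\qquad I=\ln(\tau/T),\qquad A=E+2N+\tau-1.$$
Today $I=\ln(H_0/\bar H_0)$. Equations (A1), (A2), (A4) and (A6) give
$$J'=E+c\xi,\qquad E'=-AE-s\xi+\nu M-m, \tag{D1}$$
$$\xi'=\xi(\theta-p+\xi)+\tau\psi,\qquad I'=\psi-\frac\xi T\Big(3+p-\frac m\tau\Big). \tag{D2}$$

We use a time-dependent exponent,
$$\gamma=\frac13-\frac{(1-\theta)_+}{60}\in\Big[\frac{19}{60},\frac13\Big].$$
By Eq. (4), $\gamma=1/3$ today. Since $\theta'=(\theta+5+p)(\tau-2)$, we have $0\le\gamma'\le7(\tau-2)/60$, and $\gamma'=0$ for $\theta>1$. Define
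$$K=J-\gamma I_+,\qquad U=E-\gamma\psi+0.38\,\xi_+,\qquad X=5K+\min(U,0).$$

Let $x_1$ be the last time with $z\le z_i$ at which $\alpha\le5\epsilon/4$. It exists by Eq. (5). We will show that, after $x_1$, $X'\ge0$ wherever $X<0$.

### D.2 The fifth force

Write $\nu=4/3-r$, with $0\le r\le1/3$. After $x_1$, Eq. (C1) gives $r\le\kappa/3\alpha\le4y/15$, so $7r/6\le\gamma y$. Moreover,
$$\nu e^L\ \ge\ \tfrac43(1+L)-r-rL+\tfrac12L^2\ \ge\ \tfrac43(1+L)-r-\tfrac12r^2\ \ge\ \tfrac43(1+L)-\tfrac76r.$$
Thus $\nu M-m+\gamma my\ge m(1+4L)/3$. Combining this with Eqs. (A5) and (D1),
$$E'-\gamma\psi'\ \ge\ -AE-s\xi+m\big(\tfrac13-\gamma\big)+\tfrac43mL+\gamma\psi\Big(3\tau-1-\frac m\tau+\psi\Big). \tag{D3}$$

### D.3 The case $\xi>0$

We first show that $K'\ge U$. Equation (A7) gives
$$3+p-\frac m\tau\ \ge\ \frac T2+\frac{\theta(16-5\theta)}{6T}+\frac{m\xi}{T\tau}.$$
The right side is always at least $T/2$. For $\theta\le1$ it is at least $T/2+5(\tau-2)/12$, and $5\gamma/12>7/60$. Using $I\le\xi/T$, we obtain
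$$K'\ \ge\ E-\gamma\psi+(c+\gamma/2)\,\xi\ \ge\ U.$$
If $U\ge0$, this already gives $X'\ge0$.

Suppose $U<0$. Then $0\le E<\gamma\psi$, and so
$$5\le A\le\gamma\psi+\tau+3.$$
Substitute $E=U+\gamma\psi-0.38\,\xi$ in the term $-AE$ of Eq. (D3), and use Eq. (D2). The coefficient of $\xi$ is at least $0.38(A+\theta-p)-s>0$, so that term may be dropped. This leaves
$$U'\ \ge\ -AU+m\big(\tfrac13-\gamma\big)+B\psi+\gamma(1-\gamma)\psi^2,$$
$$B=\gamma\Big(2\tau-4-\frac m\tau\Big)+0.38\,\tau-\gamma'.$$
Since $m\le6$ and $2\le\tau\le4$, we have $2\tau-4-m/\tau\ge-3+2.75(\tau-2)$. Hence
$$B\ge-0.24+1.13(\tau-2)\ge-0.24+1.13\,\theta.$$

If $\theta\ge1/4$, then $B>0$. If $\theta<1/4$, then $m(1/3-\gamma)>0.071$, while
$$B\psi+\gamma(1-\gamma)\psi^2\ \ge\ -\frac{0.24^2}{4\times0.216}\ >\ -0.067.$$
In either case $U'\ge-AU\ge-5U$. Therefore $X'=5K'+U'\ge0$.

### D.4 The case $\xi\le0$

Here $K=J\ge0$. So $X<0$ implies $X=5J+E-\gamma\psi$, and Eqs. (C3) and (C4) give
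$$\gamma\psi>5J+E\ge0.77\,L.$$
Also $0\le E<\gamma\psi$ and $A-5\le\gamma\psi+\tau-2$. Equations (D1) and (D3) then yield
$$X'\ \ge\ \gamma\psi\Big(2\tau+1-\frac m\tau\Big)-\gamma'\psi+\tfrac43mL-(5c-s)|\xi|.$$
Because $\tau\ge2$ and $2\gamma>7/60$, the first two terms together are at least $\gamma\psi(5-m/2)$.

The remaining quantities are bounded by Eqs. (A6)–(A8) and (B2):
$$5c-s=p+c^2\theta\le1.105,\qquad |\xi|\le T(m)-T(M)\le7.4L,\qquad m\ge4.6.$$
Therefore
$$X'\ \ge\ L\Big[0.77\Big(5-\frac m2\Big)+\frac43m-8.18\Big]\ \ge\ (8.21-8.18)\,L\ \ge\ 0.$$

### D.5 Completion

We have shown that $X(x_0)\ge\min\{0,X(x_1)\}$, where $x_0=\ln\eta_0$. At $x_1$, Eqs. (B2) and (B3) give
$$I\le-\ln(1-\alpha/2)\le0.63\,\epsilon,\qquad \psi_+^2\le15\,\epsilon.$$
Since $J,E\ge0$, it follows that $X(x_1)/5\ge-0.21\,\epsilon-\sqrt{\epsilon/15}$. Finally $K\ge X/5$, so today
$$J\ \ge\ \tfrac13I_+-0.26\sqrt\epsilon-0.21\,\epsilon.$$
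Subtracting the $1.55\,\epsilon$ of Sec. C.1 proves Eq. (8). ∎

## Appendix E: Optimality of the exponent

Follow a $\Lambda$CDM solution until the time $x_*$ at which $T=3.2$, and let $m_*$ be the value of $m$ there. For a short further interval of length $\zeta$, ending today, prescribe $y=\zeta$ and solve Eqs. (A1), (A2) and (A5). Then
$$\psi=m_*(x-x_*)[1+O(\zeta)],\qquad 0\le u=O(\zeta^2).$$

The curvature decreases strictly. Hence $F$ is a function of $R$, and integrating it defines a $C^2$ function $f$ with $f_{RR}\ge0$ that joins onto $R-2\Lambda$. The first of Eqs. (1) is preserved, since its time derivative follows from the other two and $\dot V=R\dot F/2$. For small $\zeta$ the solution is admissible and satisfies Eq. (4).

Equations (D1) and (D2), with $\nu\le4/3$, give for every $k$
$$\ln\frac{H_0}{\bar H_0}=\frac{m_*\zeta^2}{2}[1+O(\zeta)],\qquad \ln\frac{\delta_0}{\bar\delta_0}\le\frac{m_*\zeta^2}{6}[1+O(\zeta)].$$
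Choose $z_i$ before $x_*$ and let $k\to\infty$ at fixed $\zeta$. Then Eq. (5) holds and $\Delta\to0$. Any exponent larger than $1/3$ in Eq. (8) therefore fails for sufficiently small $\zeta$. ∎
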